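# Uniqueness and speeds of travelling fronts in the delayed monostable equation: a sharp theorem and two counterexamples

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Consider
$$u_t=u_{xx}-u+g(u(t-h,x)),\qquad h>0,\tag{1}$$
with a unimodal birth function:

**(U)** $g:[0,\infty)\to[0,\infty)$ is continuous and has exactly two fixed points, $0$ and $\kappa$. For some $\theta\in(0,\kappa)$ it is nondecreasing on $[0,\theta]$ and nonincreasing on $[\theta,\infty)$. Also $g(u)=pu+O(u^{1+\nu})$ as $u\to0$, with $p>1$, $\nu>0$.

A *wave* (semi-wavefront) of speed $c>0$ is a bounded positive solution $\phi(x+ct)$ with $\phi(-\infty)=0$. It is a *wavefront* if $\phi(+\infty)=\kappa$. We count waves modulo translation. Let $\mathcal C$ be the set of wave speeds. Let $c_\#$ be the least $c>0$ for which $z^2-cz-1+pe^{-chz}$ has a positive zero.

Without delay, $\mathcal C$ is a half-line and each speed carries exactly one wave. With delay, both statements have been open.

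1. **Uniqueness.** Aguerrea, Trofimchuk and Valenzuela [ATV] proved uniqueness of wavefronts for large $c$. They conjectured it at all speeds for unimodal $g$ satisfying their hypotheses (G) and (H). Hypothesis (G) holds if $g$ is smooth, positive on $(0,\infty)$ and satisfies (U). Hypothesis **(H)** says that, for $\dot x=-x+g(x(t-h))$, the equilibrium $\kappa$ is exponentially stable and globally attractive, and $0$ is hyperbolic.
2. **Connectedness.** Is $\mathcal C$ a half-line? This is posed in [TPT2] and, for unimodal $g$, in [HKNT], which gives evidence for a positive answer.

### Previous results

- If $g$ is monotone on $[0,\kappa]$, both statements hold [LZ, TPT1].
- If $g(u)\le pu$, then $\mathcal C=[c_\#,\infty)$; see [TT, HKNT]. Uniqueness holds if $|g'|\le p$ everywhere [AGT], and more generally if $g'\le p$ everywhere [ST]. These conditions exclude the Allee effect and pushed fronts.
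- If $\min_{[0,\kappa]}g'=g'(\kappa)$ and $|g'(\kappa)|he^{h+1}\le1$, all waves are monotone and both statements hold [TPT2, HKNT]. The paper [HKNT] also solves one piecewise linear model explicitly.

Non-uniqueness was known for certain spatially nonlocal equations (see the references in [ST]), but to my knowledge not for (1).

### New results

Put
$$q=e^{-h},\qquad g_h=q\kappa+(1-q)g,\qquad m=g_h(g_h(\theta)).$$

**Theorem 1.** *Assume (U), and assume either $m\ge\theta$ or, more generally,*
$$g(u_2)-g(u_1)\le p\,(u_2-u_1)\quad\text{for } m\le u_1\le u_2.\tag{C}$$
*Then $\mathcal C=[c_*,\infty)$ for some $c_*\ge c_\#$, and each $c\ge c_*$ carries exactly one wave. Its exponential decay rate at $-\infty$ is the smaller positive characteristic root if $c>c_*$, and the larger one if $c=c_*$.*

There is no slope restriction below $m$, so pushed and oscillating waves are covered. The inequality $m\ge\theta$ holds in each of the following cases:

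- $g(g(\theta))\ge\theta$, with any delay. This includes every $g$ without a 2-cycle, since $g(g(u))>u$ for small $u>0$.
- $e^{-h}\ge\theta/\kappa$.
- $g$ has Lipschitz constant at most $1/(1-e^{-h})$ on $[\theta,\infty)$.

Both statements can fail arbitrarily close to the threshold $m=\theta$, for every delay.

**Theorem 2.** *Let $h>0$, $\eta>0$ and $N\in\mathbb N$. For each of (a) and (b) there is a $C^\infty$ function $g$ satisfying (U), (G) and (H), with $g'>0$ on $[0,\theta)$, $g'<0$ on $(\theta,\infty)$ and $m\ge\theta-\eta(\kappa-\theta)$, such that:*

*(a) $g(u)\le pu$ for all $u$, and there are at least $N$ distinct wavefronts of the minimal speed $c_\#$.*

*(b) For some $c_1<c_2<c_3$, there are wavefronts of speeds $c_1$ and $c_3$, but no wave of speed $c_2$.*

Thus the conjecture of [ATV] is false in general, and $\mathcal C$ can be disconnected.

Both theorems rest on one observation. If a wave never falls back below $\theta$, every steeper solution escapes to $+\infty$. If it returns to $\theta$ tangentially, a perturbation of size $d$ spends a time of order $\sqrt d$ below $\theta$, and this can reverse the direction of escape.

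I use the sliding method of Berestycki and Nirenberg. Lemma 4 extends the one-sided comparison idea of [ST] to different speeds. Interval maps like $g_h$ are a standard tool for the equation without diffusion; see [LR].

## 2. The profile equation

Write $c=\sqrt a-1/\sqrt a$ with $a>1$. Put $r=(a-1)h$ and $x(s)=\phi(s/\sqrt a)$. The profile equation becomes
$$L_ax:=x+(a-1)x'-ax''=G,\qquad G(s)=g(x(s-r)).$$
Since $L_a=(1-\partial)(1+a\partial)$, this is the system
$$x'=x-v,\qquad av'+v=G.\tag{2}$$
The characteristic equation is $\chi_a(\lambda)=p$, where
$$\chi_a(\lambda)=(1-\lambda)(1+a\lambda)e^{\lambda r}.$$
On $(0,1)$ this function is strictly log-concave in $\lambda$ and strictly increasing in $a$. So positive roots $\lambda_-\le\lambda_+$ exist exactly when $a\ge a_\#$, the value corresponding to $c_\#$, and $\lambda_+$ is strictly increasing in $a$.

We extend $g$ by zero to negative arguments. We also consider *tail functions*: continuous $g:\mathbb R\to(0,\infty)$, nondecreasing up to $\theta>0$ and nonincreasing afterwards, with a single fixed point $\kappa>\theta$. In both cases put $M=g(\theta)$.

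**Shooting.** For $\alpha\in[0,\theta)$, the *shot* $x_b$ of level $\alpha$ equals $\alpha$ on $(-\infty,0]$ and solves (2) on $[0,\infty)$ with $v(0)=b$. The method of steps determines it uniquely. The function
$$\Phi(b)=\lim_{s\to\infty}e^{-s}x_b(s)=\alpha-\frac{ab}{1+a}-\frac1{1+a}\int_0^\infty e^{-s}G\,ds$$
is continuous in $(b,a,g)$, with the uniform norm on $g$. The shot is bounded exactly when $\Phi(b)=0$.

A nonconstant bounded shot, or a translate of one, is a *half-wave*. Since $\Phi(\mp\infty)=\pm\infty$, half-waves of every level $\alpha\in(0,\theta)$ exist.

Wherever they solve (2), waves and half-waves satisfy
$$x(s)=\int_0^\infty e^{-\sigma}v(s+\sigma)\,d\sigma,\qquad (x+ax')(s)=\int_0^\infty e^{-\sigma}G(s+\sigma)\,d\sigma.\tag{3}$$
Hence $0\le x\le M$ and $|x'|\le M/a$. A half-wave of level $0$ starts with positive slope. A bounded solution on $\mathbb R$ is the convolution of $G$ with a strictly positive probability density, and has $v\ge0$.

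We use two identities, both checked by differentiation. First,
$$E=(a-1)x-ax'+\int_{s-r}^sx\quad\text{satisfies}\quad E'=g(x(s-r))-x(s-r).\tag{4}$$
Second, if $aZ'+Z=\chi_a(\lambda)w(s-r)$, then
$$J=w-\frac{aZ}{1+a\lambda}-(1-\lambda)\int_{s-r}^se^{\lambda(s-\sigma)}w(\sigma)\,d\sigma\quad\text{satisfies}\quad J'-\lambda J=w'-w+Z.\tag{5}$$

Lemma 1 and the monotonicity in Lemma 2(b) are essentially known [HKNT, TTT]. We include proofs.

**Lemma 1.** *If $x$ is a wave, then $a\ge a_\#$. As $s\to-\infty$, we have $x\sim C|s|^ke^{\lambda s}$ and $x'/x\to\lambda\in\{\lambda_-,\lambda_+\}$. Here $k=0$, or $k=1$ and $\lambda_-=\lambda_+$.*

*Proof.* Since $-x/a\le x'\le x$, values of $x$ at bounded distance are comparable, and $x$ does not decay superexponentially. Near $-\infty$, (4) gives $E'\ge x/C$, $E(-\infty)=0$ and $E\le Cx$. So $E$, and hence $x$, decays exponentially.

Thus $(x,x')$ solves a linear delay system whose coefficients converge exponentially at $-\infty$. By [MP, Proposition 7.2], such a solution either decays superexponentially or equals, up to an exponentially smaller error, a nonzero eigensolution belonging to the roots on one line $\operatorname{Re}z=\lambda>0$.

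Positivity forces $\lambda$ itself to be a root, because a nonzero nonnegative trigonometric polynomial has positive mean. No other root lies on that line, since $|\chi_a(\lambda+i\beta)|>\chi_a(\lambda)$ for $\beta\ne0$. Log-concavity bounds the multiplicity by two. ∎

**Lemma 2.** *(a) If a solution has $x<\kappa$ and $x'\le0$ on $[s_1-r,s_1]$, and $x'(s_1)<0$, then $x\to-\infty$.*

*(b) A wave or half-wave has $x'>0$ from its start until it reaches $\kappa$. If it never reaches $\kappa$, it tends to $\kappa$.*

*(c) Let a wave first reach $\vartheta=\min(m,\theta)$ at $s=0$. Then $v$ is nondecreasing on $(-\infty,0]$, and $x\ge\vartheta$, $v\ge v(0)$ on $[0,\infty)$.*

*Proof.* (a) At a first later zero $s$ of $x'$ we would have $g(x(s-r))\le x(s)<x(s-r)<\kappa$, which is impossible. So $x$ decreases forever. A finite limit would be the fixed point $0$. But then $E$ would be positive and nondecreasing after $s_1$, while tending to $0$.

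(b) Let $t_1$ be the first point with $x'\le0$, using the right derivative at the start of a half-wave. Suppose $\xi=x(t_1)<\kappa$. Then $v(t_1)\ge\xi$, $G(t_1)\ge\xi$ and $G(t_1+r)=g(\xi)>\xi$.

By unimodality, $G\ge\xi$ on $[t_1,t_1+r]$. So on this interval $v\ge\xi$, strictly at the right end, and therefore $x\le\xi$ and $x'\le 0$. Part (a) gives a contradiction. If $t_1=\infty$, the limit of $x$ is a positive fixed point.

(c) Let $s_\theta<s_\kappa\le t_1$ be the first hitting times of $\theta$ and $\kappa$. The functions $G$ and $v$ are nondecreasing up to $s_\theta+r$, and $G\ge\kappa>v(0)$ on $[s_\theta+r,s_\kappa+r]$. This settles the case $t_1=\infty$.

Otherwise $t_1\le s_\kappa+r$, because $G(t_1)\ge x(t_1)$. By (3), it remains to prove $v\ge m$ on $[t_1,\infty)$.

First, $x\le P:=g_h(\theta)$. Indeed, $ax'+x\le M$ and $r/a<h$, so $x(s)>P$ implies $x(s-r)>\kappa$, hence $G(s)\le\kappa$. Starting from a point with $x>P$ and $x'>0$, we would get $x''>0$ forever.

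Now suppose $v<m$ somewhere after $t_1$. Note that $v(t_1)\ge\kappa$. Choose an attained regular value $\xi<m$ of $v$, so close to $m$ that $g(\xi)\ge g(P)$. Let $s>t_1$ be the first point with $v(s)=\xi$. Then $G(s)<\xi$.

If $x(\sigma)<\xi$ for some $\sigma\in[t_1,s-r]$, then $x'\le x-\xi<0$ on $[\sigma,s]$, contradicting (a). So $\xi\le x\le P$ on $[s_\kappa,s-r]$, and $G\ge g(P)$ on $[t_1,s]$.

Since $v(s)<m=q\kappa+(1-q)g(P)$, it follows that $s-r>t_1$ and $v<\kappa$ on $[s-r,s]$. Also $x(s-r)\ge\xi>G(s)$ forces $x(s-r)>\kappa$. By (2), the inequalities $x>\kappa>v$ now persist for all later times. Then $x-\kappa$ grows exponentially, a contradiction. ∎

**Compactness.** Take a sequence of waves, or of half-waves with levels tending to $0$. Suppose the parameters $a$ converge in $(1,\infty)$ and the nonlinearities converge uniformly to a function satisfying (U). Normalize each solution to first reach a fixed level in $(0,\theta]$ at $s=0$.

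A subsequence converges locally uniformly, and by Lemma 2(b) the limit is nondecreasing on $(-\infty,0]$. If the starting points stay bounded, the limit is a half-wave of level $0$. If they equal or tend to $-\infty$, it is a wave. In particular, $\mathcal C$ is closed.

**Steepness.** Let $x,y$ be solutions on $\mathbb R$, or translated shots, with respective parameters $a_0\le a$. Suppose both increase strictly from the same level $u_0$ to $x(0)=y(0)=\vartheta\le\theta$. If $a_0<a$, assume that $x$ is a wave and $y$ is a wave or half-wave. Call $y$ *steeper* than $x$ if
$$\limsup_{u\downarrow u_0}\big(x^{-1}(u)-y^{-1}(u)\big)\le0.$$
For shots, this means that $y$ starts no earlier than $x$. By Lemma 1, one of any two waves of equal speed is steeper than the other.

**Lemma 3.** *If $y$ is steeper than $x$, then $y\le x$ on $(-\infty,0]$. If also $a=a_0$, then $y\equiv x$ or $y'(0)>x'(0)$.*

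*Proof.* For $s\le0$ we have $L_ax\ge g(x(s-r))$. When $a_0<a$, this follows from $L_ax=v+av'$, $v'\ge0$ and the monotonicity of $g\circ x$.

Suppose $\sigma=\sup(x^{-1}-y^{-1})>0$. The supremum is attained at an interior level. Then $W=x-y(\cdot-\sigma)$ is nonnegative on $(-\infty,0]$ and has a double zero $s^*<0$. On $[s^*,0]$,
$$(1+a\partial)(W-W')=L_aW\ge0.$$
Integrating twice gives $W\le0$ there, whereas $W(0)>0$. Hence $y\le x$.

If $a=a_0$ and $y'(0)=x'(0)$, integrate the same inequality for $W=x-y$ backwards from $0$. This gives $W\le0$, so $W\equiv0$. ∎

**Lemma 4.** *Let $y\not\equiv x$ be steeper than $x$, and let $x\ge\vartheta$ on $[0,\infty)$. Suppose that, for some $\lambda\in(0,1)$,*
$$g(u_2)-g(u_1)\le\chi_a(\lambda)(u_2-u_1)\quad\text{for }\vartheta\le u_1\le u_2.$$
*(This is automatic if $\vartheta=\theta$.) If $a_0<a$, assume also that $\vartheta=\min(m,\theta)$ and $y/x\to0$ at $-\infty$. Then $y\to+\infty$.*

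*Proof.* Let $v=x-x'$ and $v_y=y-y'$. If $a=a_0$, put $\tilde v=v$. Otherwise let $\tilde v$ be the bounded solution of $a\tilde v'+\tilde v=g(x(s-r))$. The delay increases with $a$, and
$$\frac{1+a_0z}{1+az}=\frac{a_0}a+\Big(1-\frac{a_0}a\Big)\frac1{1+az}.$$
Therefore $\tilde v(s)=\int v(s-t)\,\pi(dt)$ for a probability measure $\pi$ on $[0,\infty)$. By Lemma 2(c), for $s\ge0$,
$$\psi(s):=\int_0^s(v-\tilde v)=\int\pi(dt)\int_{-t}^0\big[v(\sigma+s)-v(\sigma)\big]d\sigma\ge0.$$
If $a=a_0$, then simply $\psi=0$.

Next, $d:=\tilde v(0)-v_y(0)>0$. For $a=a_0$ this is Lemma 3. For $a_0<a$, we have $g(y)\le g(x)$ on $(-\infty,0]$, strictly near $-\infty$. If $y$ is a half-wave, its $v_y$ moreover starts negative. Integrating the equations for $\tilde v$ and $v_y$ gives $d>0$.

The difference $w=y-x$ satisfies $w'=w+\psi'+\tilde v-v_y$, with $w(0)=0$ and $w'(0)>0$. Define $Z\ge0$ by
$$aZ'+Z=\chi_a(\lambda)w_+(s-r),\qquad Z(0)=0.$$
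As long as $w$ stays positive, $\tilde v-v_y\ge de^{-s/a}-Z$. Applying (5) to $w_+$ and using $\psi\ge0$ gives
$$(J-\psi)'\ge\lambda(J-\psi)+de^{-s/a},\qquad (J-\psi)(0)=0.$$
Since $w\ge J-\psi$, the function $w$ stays positive and grows exponentially. ∎

## 3. Proof of Theorem 1

We apply Lemma 4 with $\vartheta=\min(m,\theta)$ and $\lambda=\lambda_-(a)$. Its hypotheses on $g$ and $x$ follow from (C) and Lemma 2(c).

**Uniqueness.** Of two distinct waves with the same speed, the steeper one would be unbounded.

**The half-line.** For any $a$, compactness applied to half-waves of levels $\alpha\downarrow0$ gives a wave or a half-wave of level $0$. If a wave exists at some $a_0\le a$, such a half-wave would be steeper than it, contradicting Lemma 4. So a wave exists at every $a\ge a_0$.

**Large speeds.** Let $y$ be a half-wave of level $0$, and suppose $g(u)\le\chi_a(\lambda)u$ on $[0,u_1]$, where $0<\lambda<1$. Then
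$$y'>\lambda y\quad\text{from the start until } y \text{ reaches } u_1.\tag{6}$$
Indeed, at a first point of equality we would have $y''\le\lambda^2y$, and so
$$L_ay\ge\chi_a(\lambda)e^{-\lambda r}y(s)>\chi_a(\lambda)y(s-r)\ge g(y(s-r)).$$
For large $a$ we can take $\lambda=1/2$ and $u_1=\infty$. Then no half-wave of level $0$ exists, so a wave exists. This step does not use (C).

Since $\mathcal C$ is closed, $\mathcal C=[c_*,\infty)$. Let $a_*$ correspond to $c_*$.

**Decay rates.** If $a>a_*$, a wave with rate $\lambda_+(a)>\lambda_+(a_*)$ would be steeper than the minimal wave, contradicting Lemma 4.

If $a_*=a_\#$, the two rates coincide. If $a_*>a_\#$, take half-waves of level $0$ at parameters $a_j\uparrow a_*$. Their limit cannot be a half-wave, by Lemma 4, so it is the minimal wave. For $\lambda\in(\lambda_-(a_*),\lambda_+(a_*))$, estimate (6) holds for large $j$ with a fixed $u_1>0$. Hence the minimal wave has rate $\lambda_+$. ∎

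## 4. A model nonlinearity

We construct a tail function whose half-waves fall back below $\theta$ at one speed, but not at a larger speed.

In this section we use the variable $t=s/a$, and put $\varepsilon=1/a$, $\tau=(1-\varepsilon)h$. System (2) reads
$$\varepsilon\dot x=x-v,\qquad \dot v+v=G=g(x(t-\tau)).$$
For $\varepsilon=0$ this is the equation in (H).

Let $\rho_1=h/2$ and $\rho_2=h/4$. Define continuous functions $X_i$ by $X_i=0$ for $t\le h$ and
$$\dot X_i+X_i=\begin{cases}1,&h<t<2h-\rho_i,\\ 2+X_i(t-h),&t>2h-\rho_i.\end{cases}$$
By the method of steps, the forcing is nondecreasing and $\dot X_i>0$ for $t>h$. Also $X_i\to\infty$. Put $P_i(u)=X_i(X_i^{-1}(u)+h)$.

**Lemma 5.** *There is $\theta\ge2$ with $P_1(\theta)>P_2(\theta)$.*

*Proof.* Suppose $P_1\le P_2$ on $[2,\infty)$. For large $u$, the velocity of $X_i$ at level $u$ is $V_i(u)=2-u+P_i^{-1}(u)$, so $V_1\ge V_2$. But
$$\int_u^{P_1(u)}\frac{dz}{V_1(z)}=h=\int_u^{P_2(u)}\frac{dz}{V_2(z)}.$$
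Thus $V_1=V_2$ for large $u$, and $X_1$ eventually equals a translate of $X_2$. The relation $X_i(t-h)=(\dot X_i+X_i-2)_+$ extends this equality backwards to all of $\mathbb R$. This contradicts $\rho_1\ne\rho_2$. ∎

Fix this $\theta$ and write $P_i=P_i(\theta)$. Then $\theta<P_2<P_1\le\theta+2(1-q)$. Choose $\kappa,\gamma$ with
$$P_2<\kappa<\gamma<P_1,\qquad \gamma-\kappa<\min\{q(P_1-\kappa),\ \eta(\kappa-\theta)\}.$$
For a large integer $n$, put
$$M=\theta+2,\qquad\alpha=e^{-n},\qquad\delta=n^{-1/2},\qquad a_i=n/\rho_i.$$
Define $\ell$ by $q\gamma+(1-q)\ell=\theta-5\delta$. As $n\to\infty$, $\ell$ has a limit in $(\gamma-2,\theta)$.

Choose a continuous increasing function $\omega$ on $[0,\delta]$ with $\omega(0)=0$, $\omega(\delta)=\delta$ and
$$\liminf_{d\downarrow0}\frac{\omega(d)}d=0,\qquad\limsup_{d\downarrow0}\frac{\omega(d)}{\sqrt d}=\infty.\tag{7}$$
For example, interpolate $\omega(d_j)=d_j^2$ and $\omega(2d_j)=d_j^{1/4}$, where $d_{j+1}=d_j^9$ and $d_1$ is small.

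Define the tail function
$$F(u)=\begin{cases}2\alpha,&u\le\alpha,\\ 1,&(1+\delta)\alpha\le u\le3\alpha,\\ 2+u,&4\alpha\le u\le\theta-\delta,\\ M-\omega(\theta-u),&\theta-\delta\le u\le\theta,\\ \kappa,&\theta+\delta\le u\le\gamma,\\ \ell,&u\ge\gamma+\delta,\end{cases}$$
interpolating linearly in the gaps.

Call $g$ *$F$-like* if it satisfies (U) or is a tail function, with these $\theta,\kappa,M$, and
$$|g-F|\le\delta\ \text{ on }[\alpha,\infty),\qquad |g(u)-\kappa|\le\tfrac12|u-\kappa|\ \text{ on }[\theta+\delta,\gamma].$$
For large $n$, such a $g$ has
$$m\ge q\kappa+(1-q)(\ell-\delta)\ge\theta-q(\gamma-\kappa)-6\delta\ge\theta-\eta(\kappa-\theta).$$
From now on, all half-waves have level $\alpha$, and all tail functions equal $2\alpha$ on $(-\infty,\alpha]$.

**Lemma 6.** *Let $n$ be large, $g$ be $F$-like and $0\le\varepsilon\le1/a_1$. Every bounded positive solution with $\liminf_{t\to\infty}x>0$ tends to $\kappa$.*

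*Proof.* By taking limits of translates, it suffices to show that a bounded solution on $\mathbb R$ with $\inf x>0$ equals $\kappa$. Constants in this proof are independent of $n$.

We have $|x-v|\le\varepsilon M\le\delta$. From $\inf x\ge\inf G$ we get $x\ge\ell-\delta$. Hence $G\ge\ell-\delta$, and $G(t)\ge\kappa-\delta$ whenever $x(t-\tau)\le\gamma$.

Suppose $x(t)\le\theta+\delta$. There is a last $t_0<t$ with $x(t_0)=\gamma$, since otherwise $v(t)\ge\kappa-\delta$. Let $W(0)=\gamma$, with $\dot W+W=\ell$ on $(0,\tau)$ and $\dot W+W=\kappa$ afterwards. Comparison gives
$$W(t-t_0)\le v(t)+\delta\le\theta+3\delta.$$
The function $W$ decreases to $W(\tau)\ge\theta-5\delta$ and then increases, with slopes bounded away from zero near the level $\theta$. So $|t-t_0-\tau|\le C\delta$.

The points $t_0$ that occur are left ends of components of $\{x<\gamma\}$ of length at least $h/2$. Hence $\{x\le\theta+\delta\}$ has measure $O(\delta)$ in every unit interval. Outside this set, $g(x)\le\kappa+\delta$. Integrating the equation for $v$ gives $x\le\kappa+C\delta<\gamma$.

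It follows that $G\ge\kappa-\delta$, so $x\ge\kappa-\delta$. Finally, $\sup|x-\kappa|\le\frac12\sup|x-\kappa|$. ∎

Lemma 6 applies to waves, by Lemma 2(c), and to half-waves of tail functions, since then $G\ge2\alpha$.

It also gives (H). Under (G), nonzero nonnegative solutions with $\varepsilon=0$ are bounded and have positive lower limit [ATV, Lemma 2.1], so they tend to $\kappa$. Exponential stability follows from $|g'(\kappa)|\le1/2$. The equilibrium $0$ is hyperbolic unless $p$ lies in the discrete set
$$\mathcal E=\{\sqrt{1+\beta^2}:\tan\beta h=-\beta\}.$$
Thus *every smooth $F$-like $g$ satisfying (U), with $p\notin\mathcal E$, satisfies (G) and (H), and all its waves with $a\ge a_1$ are wavefronts.*

**Three types of solutions.** Classify a wave or half-wave by its behaviour after it first reaches $\theta$. It is *free* if $x>\theta$ from then on, *returning* if $x<\theta$ at some later time, and *tangent* otherwise.

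Put $\eta_0=\frac13\min(\kappa-\theta,\gamma-\kappa)$. Once $|x-\kappa|\le\eta_0$ on an interval of length $\tau$, we have $|x-\kappa|<2\eta_0$ forever. Indeed, while the latter bound holds, $|G-\kappa|\le\delta$, so $|v-\kappa|\le\eta_0+\delta$ and $|x-\kappa|\le\eta_0+2\delta$.

Together with Lemma 6, this trapping shows that being free is an open condition on half-waves, jointly in $(b,a,g)$. Being returning is also open, so being tangent is closed. The parameters $b$ of half-waves are bounded, by (3).

**Initial estimates.** Let $x$ be a half-wave of an $F$-like tail function, with $a\ge a_1$. Since $G\ge2\alpha$, (3) gives $x\ge\alpha(2-e^{-t})$. Thus $x\ge(1+\delta)\alpha$ for $t\ge2\delta$, and
$$G\ge\ell':=\min(1,\ell)-\delta\quad\text{for }t\ge\tau+2\delta.$$
Also $G=2\alpha$ on $[0,\tau]$. So for $0\le t\le\tau$,
$$\ell'e^{-(\tau+2\delta-t)/\varepsilon}\le\dot x+x\le2\alpha+Me^{-(\tau-t)/\varepsilon},\qquad x\le2\alpha+\varepsilon Me^{-(\tau-t)/\varepsilon}.\tag{8}$$
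In the variable $s$, using $r\ge2n-h$, we obtain for large $n$
$$0<x'(0)\le2\alpha/a,\qquad x(r+1)<\ell',\qquad x(s)\ge x(r+1)\ \text{ for }s\ge r+1.\tag{9}$$
For the last inequality, note that $x$ increases until it reaches $\kappa$, and stays above $\ell'$ afterwards by (3).

**Lemma 7.** *For $g=F$ and $n$ large, every half-wave at $a_1$ is returning, and every half-wave at $a_2$ is free.*

*Proof.* Take any sequence of half-waves at $a_i$, with $n\to\infty$. Here $\alpha=e^{-\rho_i/\varepsilon}$. By (8), $x\le3\alpha$ up to time $\tau-\rho_i$. Integrating the lower bound in (8) over an interval of length $\varepsilon$ gives
$$x(\tau-\rho_i+3\delta)\ge C^{-1}\varepsilon e^{\delta/\varepsilon}\alpha>4\alpha.$$
So $F(x)=1$ on $[2\delta,\tau-\rho_i]$. From time $\tau-\rho_i+3\delta$ until $x$ reaches $\theta$, we have $|F(x)-2-x|\le\delta$.

Since $|\dot x|\le M$ and $x-v\to0$, a subsequence converges locally uniformly to some $X$. By the method of steps, $X=X_i$ up to time $T+h$, where $X_i(T)=\theta$. In particular $X(T+h)=P_i$. Afterwards, $\dot X+X=\kappa$ as long as $\theta<X(t-h)<\gamma$.

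If $i=2$, then $X$ increases strictly to $\kappa$. By Lemma 2(b) and trapping, $x$ is free for large $n$.

If $i=1$, then $X$ crosses $\gamma$ at some $T'\in(T,T+h)$. On $[T+h,T'+h]$ we have $X\ge\kappa+q(P_1-\kappa)>\gamma$. So, for large $n$, $x>\gamma+\delta$ on an interval of length $h$. Let $t_0$ be the first later time with $x=\gamma+\delta$. Then $G=\ell$ on $[t_0,t_0+\tau]$, and
$$x(t_0+\tau)\le e^{-\tau}\gamma+(1-e^{-\tau})\ell+3\delta=\theta-2\delta+O(\varepsilon)<\theta.\qquad∎$$

We now fix $n$ large, also large enough for the elementary bounds in Section 6, and return to the variable $s$.

## 5. Tangency creates many solutions

**Lemma 8.** *Let $g=F$, $a\in[a_1,a_2]$, and let $x=x_{b_0}$ be a half-wave. If $x$ is free, $\Phi$ changes sign at $b_0$. If $x$ is tangent, $\Phi$ changes sign infinitely often in every neighbourhood of $b_0$.*

*Proof.* For $b$ near $b_0$, the shot $x_b$ increases until it reaches $\theta$ at a time $T_b>r$. The map $b\mapsto T_b$ is continuous. It is injective by Lemma 3, hence strictly monotone. On the side where $T_b<T_{b_0}$, Lemma 4 gives $\Phi(b)>0$.

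Take $b$ on the other side. Translate $x$ and $y=x_b$ so that both first reach $\theta$ at $0$. Put $w=x-y$ and $z=w'-w$. Then
$$w'=w+z,\qquad az'+z=f(s-r),\qquad f=F(y)-F(x).$$
By Lemma 3, $w\le0$ and $f\ge0$ on $(-\infty,0]$, and $d:=z(0)>0$. As $b\to b_0$, the number $d$ tends to $0$ and takes all small positive values. Constants below are independent of $d$.

On $[-r,0]$ the inequality $az'+z\ge0$ gives $z\le Cd$, hence $|w|\le Cd$. There $x'\ge1/C$, and $F$ is bounded and monotone below $\theta$. Substituting $u=x(s)$ therefore gives $\int_{-r}^0f\le Cd$.

Fix $S>3r$ with $|x-\kappa|+|x'|<\eta_0$ on $[S-3r,\infty)$. The function $F(\max(u,\theta))$ is Lipschitz and nonincreasing. So for small $d$, on $[0,S]$,
$$f=kw-D,\qquad0\le k(s)\le C,\qquad D=\omega\big((\theta-y)_+\big).$$
Moreover $D=0$ on $[S-3r,S]$. Put $I=\int_0^SD$.

With $k$ regarded as given, the system for $(w,z)$ is linear and preserves positivity. Write $(w,z)=(w_1,z_1)-(w_2,z_2)$ on $[0,S]$. The first pair is generated by the data $(0,d)$ and by $f|_{[-r,0]}$, and the second by $D$. Both pairs are nonnegative. Direct integration and Gronwall's inequality give $ds/C\le w_1\le Cd$ on $[0,S]$, and
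$$d/C\le w_1,z_1\le Cd,\qquad I/C\le w_2,z_2\le CI\qquad\text{on }[S-r,S].$$

*If $I/d$ is large, then $\Phi(b)>0$.* In this case $w,z<0$ on $[S-r,S]$. These signs persist, because $y>x\ge\theta$ implies $f\le0$. So $w'\le w$ and $y\to+\infty$.

*If $I/d$ is small, then $\Phi(b)<0$.* In this case $w,z>0$ on $[S-r,S]$. While $0<w\le\eta_0$ we have $y>\theta$, so $f\ge0$. Thus $w$ reaches $\eta_0$ at some $s^*>S$, and $w'\ge w\ge\eta_0$ on $[s^*,s^*+r]$. On that interval $y<\kappa$ and $y'<0$. Lemma 2(a) gives $y\to-\infty$.

If $x$ is free, then $I=0$ for small $d$, which proves the first claim.

Let $x$ be tangent, first touching $\theta$ again at $s_m>0$. Since $\theta-y\le w\le w_1$, we have $I\le S\,\omega(Cd)$.

For small $d$, $D$ vanishes before $s_m-r/2$. So $w=w_1\ge d/C$ on a fixed neighbourhood of $s_m$. There $x-\theta\le C(s-s_m)^2$. Hence
$$I\ge C^{-1}\sqrt d\;\omega(d/C).$$
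By (7), $I/d$ takes arbitrarily small and arbitrarily large values as $d\to0$. ∎

**Lemma 9.** *For $g=F$, there is a largest $a_t\in[a_1,a_2]$ carrying a tangent half-wave, and $a_1<a_t<a_2$.*

*Proof.* The set of $a\in[a_1,a_2]$ with a non-returning half-wave is closed. By Lemma 7 it contains $a_2$ but not $a_1$. If such a half-wave at the minimum of this set were free, Lemma 8 and openness would give free half-waves at smaller $a$. So it is tangent. Closedness of tangency and Lemma 7 complete the proof. ∎

## 6. Proof of Theorem 2

We extend half-waves to waves by modifying the nonlinearity near $0$.

Let $y$ be a half-wave of an $F$-like tail function, with $a\in[a_1,a_2]$. Discard its constant history and continue it backwards as a solution of $L_ay=2\alpha$. By (9), $0<v(0)<\alpha$. So
$$v=2\alpha-(2\alpha-v(0))e^{-s/a}$$
vanishes at some $s_1<0$.

On $[s_1,0]$ we have $v\ge0$ and $0<v'\le2\alpha/a$. Integrating $y'=y-v$ and $y''=y'-v'$ backwards gives $y>0$ and $0<y'\le2\alpha/a$.

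The ratio $y'/y$ equals $1$ at $s_1$ and is at most $2/a$ at $0$. For $\lambda\in[3/4,1)$, let $s_\lambda$ be the last point of $(s_1,0)$ where it equals $\lambda$. Then
$$(1-\lambda)(1+a\lambda)\,y(s_\lambda)\le2\alpha(1-\lambda)\Big(1+\frac1{a\lambda}\Big)<2\alpha.\tag{10}$$

Let $\lambda_0$ be the maximum point of $\chi_a$ on $(0,1)$. It satisfies $(1-\lambda_0)^{-1}=r+a/(1+a\lambda_0)$. Since $r\ge2n-h$, for large $n$ we have
$$\lambda_0>\tfrac34,\qquad(1-\lambda_0)r\ge\tfrac12,\qquad\chi_a(\lambda_0)\ge e^{3r/4}\ge M/\alpha.$$

### Part (a)

Take $a=a_t$, the tangent half-wave $y=x_{b_0}$ of $F$, and $\lambda=\lambda_0$. Put $p=\chi_a(\lambda)$, so that $a=a_\#$. Let $g_0(u)=\min(pu,F(u))$. This equals $pu$ on $[0,2\alpha/p]$ and $F$ afterwards.

For $s_0\in[s_\lambda,0]$, replace the continued $y$ on $(-\infty,s_0]$ by
$$\big(A+B(s-s_0)\big)e^{\lambda(s-s_0)},\qquad A=y(s_0),\quad B=y'(s_0)-\lambda y(s_0)\le0.$$
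The result is $C^1$, positive and increasing on $(-\infty,0]$. It solves $L_ay=py(s-r)$ for $s<s_0$, and
$$py(s_0-r)=(1-\lambda)(1+a\lambda)(A-Br).$$
At $s_0=s_\lambda$ this is less than $2\alpha$, by (10). At $s_0=0$ we have $B\le-\alpha/2$, so it is at least $(1+a\lambda)\alpha/4>2\alpha$. Choose $s_0\in(s_\lambda,0)$ where it equals $2\alpha$. Then $B<0$, and $y$ is a wave for $g_0$.

For small $|\sigma|$, let $y_\sigma$ equal $(A+\sigma+B(s-s_0))e^{\lambda(s-s_0)}$ for $s\le s_0-1$, and continue it as a solution for $g_0$. It increases to $\alpha$, spending a time greater than $r$ in $[2\alpha/p,\alpha]$. From the moment it reaches $\alpha$, it therefore has the same forcing as a shot $x_{b(\sigma)}$ of $F$, and coincides with that shot as long as both stay above $\alpha$.

The two also have the same fate. A shot that falls back to $\alpha$ tends to $-\infty$: at that time $x+ax'\le\alpha$, and $(x+ax')'=x+ax'-G$ with $G\ge2\alpha$. The same computation applies to $y_\sigma$ for one further delay interval. It makes $y_\sigma$ decrease there, so Lemma 2(a) gives $y_\sigma\to-\infty$.

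The function $b(\sigma)$ is continuous, with $b(0)=b_0$. It is also injective. Indeed, equal values of $b$ give equal slopes at level $\alpha$, so the two solutions are translates by Lemma 3. Since $B\ne0$, their values of $\sigma$ coincide.

By Lemma 8 there are small $\sigma_0<\dots<\sigma_N$ at which $\lim_{s\to\infty}e^{-s}y_\sigma$ has alternating signs. Like $\Phi$, this limit is continuous in all the data.

First change $a$ slightly, keeping $\lambda=\lambda_0(a)$ and $p=\chi_a(\lambda)$, so that $p\notin\mathcal E$. Then approximate $g_0$ uniformly by a smooth $F$-like $g\le pu$, with $g'>0$ on $[0,\theta)$ and $g'<0$ on $(\theta,\infty)$. Keep $g=pu$ up to the largest of the values $y_\sigma(s_0-1-r)$, which is less than $2\alpha/p$.

The signs persist. So $N$ different values of $\sigma$ give bounded solutions. These are waves of speed $c_\#$, and no two are translates. By Section 4, they are wavefronts and $g$ has all the stated properties. ∎

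### Part (b)

**Step 1: the last returning half-wave.** By Lemma 8 and continuity, there is $a'\in(a_t,a_2)$ at which $\Phi$ has at least two sign changes.

Approximate $F$ uniformly by a smooth $F$-like tail function $\tilde F$, with $\tilde F'>0$ on $(\alpha,\theta)$ and $\tilde F'<0$ on $(\theta,\infty)$. By compactness and openness, a close enough approximation has three properties:

- there is no tangent half-wave for $a\in[a',a_2]$;
- all half-waves at $a_2$ are free;
- there are at least two half-waves at $a'$.

By Lemma 4, the less steep of two half-waves at $a'$ is returning. Let $a_f\in[a',a_2)$ be the largest parameter in $[a',a_2]$ carrying a half-wave $y$ that is not free. Then $y$ is returning, and all half-waves with $a\in(a_f,a_2]$ are free.

**Step 2: making $y$ a fast-decaying wave.** Let $a=a_f$. Choose $\lambda\in(\lambda_0,1)$ with $p:=\chi_a(\lambda)\in(1,\infty)\setminus\mathcal E$. Then $\lambda=\lambda_+>\lambda_-$.

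Replace the continued $y$ on $(-\infty,s_\lambda]$ by $y(s_\lambda)e^{\lambda(s-s_\lambda)}$. The forcing $G_0=L_ay$ equals $py(s-r)$ for $s<s_\lambda$. By (10), it jumps upwards to $2\alpha$ at $s_\lambda$.

Modify $G_0$ on $[s_\lambda-\mu,s_\lambda]$ so that it becomes smooth, with positive derivative on $(-\infty,s_\lambda)$. Then add $O(\mu)$ multiples of two fixed smooth bumps supported in $(s_\lambda-2,s_\lambda-1)$, so that the resulting $G$ satisfies
$$\int e^{-s}(G-G_0)\,ds=\int e^{s/a}(G-G_0)\,ds=0.$$
The functions $e^{-s}$ and $e^{s/a}$ span the kernel of the adjoint of $L_a$. So the bounded solution of $L_ay=G$ differs from the previous $y$ only on $[s_\lambda-2,s_\lambda]$, and by $O(\mu)$ in $C^1$. For small $\mu$, both $y'$ and $G'$ remain positive on $(-\infty,s_\lambda)$.

Define $g$ on $(0,\alpha]$ by $g(y(s-r))=G(s)$ for $s\le r$, and put $g=\tilde F$ on $[\alpha,\infty)$. Then $g$ is smooth and equals $pu$ near $0$. With $\beta=y(s_\lambda-r)$, we have $g'>0$ on $[0,\beta)$ and $g=2\alpha$ on $[\beta,\alpha]$.

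Before smoothing, $G_0(s)\ge\min(p,2)\,y(s-r)$ for $s\le r$. Hence $g(u)>u$ on $(0,\alpha]$ if $\mu$ is small. So $g$ satisfies (U), and $y$ is a returning wave for $g$.

**Step 3: there are no waves just above $a_f$.** We first show that any wave $x$ at $a_f$ with rate $\lambda_+$ is a translate of $y$. After a translation, $w=x-y$ and $Z=w-w'$ are $o(e^{\lambda s})$ at $-\infty$. On some half-line $s\le s_*$ they satisfy $aZ'+Z=pw(s-r)$. By (5), $J'=\lambda J$ there, so $J=0$.

Put $\|w\|=\sup_{s\le s_*}e^{-\lambda s}|w|$. Then $|Z|\le(1-\lambda)\|w\|e^{\lambda s}$, and $J=0$ gives
$$\|w\|\le(1-\lambda)\Big(\frac a{1+a\lambda}+r\Big)\|w\|.$$
The factor is less than $1$ because $\chi_a'(\lambda)<0$. So $w\equiv0$. By Lemma 1, $y$ is therefore steeper than every wave at $a_f$, at whatever level the two are aligned.

Suppose there are waves $x_j$ at parameters decreasing strictly to $a_f$. Normalize them to first reach $\alpha$ at $0$. A subsequence converges to a wave $x$ at $a_f$. Lemma 3 gives $x(-r)\ge y(-r)>\beta$.

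So, for large $j$, the forcing of $x_j$ equals $2\alpha$ on the first delay interval after $0$. Thus $x_j|_{[0,\infty)}$ is a half-wave of $\tilde F$. (It cannot fall back to $\alpha$, by the argument in part (a).) It is free by Step 1.

Hence $x$ is not returning, so $x\not\equiv y$. Lemma 4 with $\vartheta=\theta$ now gives $y\to+\infty$, a contradiction. So some $a''>a_f$ carries no wave.

**Step 4: removing the flat piece.** On $(-\infty,2r+1]$ the function $G=L_ay$ has positive derivative, except on $[s_\lambda,r]$, where it is constant.

Choose $\zeta\in C_c^\infty(s_\lambda-1,r+1)$ with $\zeta(s)=s$ near $[s_\lambda,r]$. There $(L_a\zeta)'=1$. For small $\mu>0$, the function $\hat y=y+\mu\zeta$ has $\hat y'>0$ on $(-\infty,r+1]$, and $(L_a\hat y)'>0$ on $(-\infty,2r+1]$. Define
$$\hat g(\hat y(s-r))=L_a\hat y(s)\quad(s\le2r+1),\qquad\hat g=g\ \text{ on }[y(r+1),\infty).$$
By (9), $\hat y$ is a wave for $\hat g$ at $a_f$.

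The function $\hat g$ is smooth, equals $pu$ near $0$, and has $\hat g'>0$ on $[0,\theta)$ and $\hat g'<0$ on $(\theta,\infty)$. It tends uniformly to $g$ as $\mu\to0$. So for small $\mu$ it satisfies (U) and is $F$-like. By compactness, it has no wave at $a''$.

By Section 3, $\hat g$ has waves at all large $a$. By Section 4, these waves and $\hat y$ are wavefronts, and $\hat g$ satisfies (G), (H) and the bound on $m$. ∎
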